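\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\id}{id}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\Dp}{\Delta_{\mathrm{pos}}}
\newcommand{\Dr}{\Delta_{\mathrm{reg}}}
\newcommand{\Ds}{\Delta_{\mathrm{sec}}}
\newcommand{\Xm}{X_{\min}}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Crossed products by transfer operators]{Maximal abelianness and pure infiniteness for crossed products by transfer operators}
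\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a transfer operator for a countable-to-one partial map of a locally compact Hausdorff space $X$. We find necessary and sufficient dynamical conditions for $C_0(X)$ to be maximal abelian, and to be Cartan, in $C_0(X)\rtimes L$. This completes the uniqueness theorem of Bardadyn, Kwa\'sniewski and Lebedev.

We also replace their sufficient condition for pure infiniteness by a characterisation, and deduce that a simple crossed product $C_0(X)\rtimes L$ is either stably finite or purely infinite. The same dichotomy follows for all separable simple topological graph $C^*$-algebras. Finally, we prove dynamical comparison for minimal, surjective, non-injective local homeomorphisms of arbitrary compact Hausdorff spaces, which answers a question of Geffen, Hua and Kranz.
\end{abstract}

\maketitle

\section*{Introduction.}

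Exel \cite{Exel} used transfer operators to form crossed products by non-invertible maps. Two basic questions about these algebras are when the algebra of functions is maximal abelian, and when the crossed product is purely infinite. For covering maps of compact spaces the first is answered by topological freeness \cite{CS}, the condition that also governs the uniqueness theorem \cite{EV}. For maps with branch points there are results for rational maps and for classes of iterated function systems, due to Kajiwara and Watatani \cite{KW} and to Ito \cite{Ito1}, \cite{Ito2}. For the second question there are sufficient conditions in terms of local contractivity \cite{AD}, \cite{Ka4}, \cite{Li}. There is also a complete answer for surjective local homeomorphisms of compact metrisable spaces of \emph{finite covering dimension}. It was found by Carlsen and Thomsen \cite{CT} and recently strengthened by Geffen, Hua and Kranz \cite{GHK}. Bardadyn, Kwa\'sniewski and Lebedev \cite{BKL} developed a theory for arbitrary countable-to-one partial maps, and obtained partial answers to both questions. Here we answer both in the full generality of their theory.

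Let $\p:\Delta\to X$ be a continuous countable-to-one map, where $\Delta$ is open in a locally compact Hausdorff space $X$. A transfer operator for $\p$ is a bounded operator $L:C_0(\Delta)\to C_0(X)$ of the form
$$
L(a)(y)=\sum_{x\in\p^{-1}(y)}\varrho(x)a(x),
$$
with a possibly discontinuous \emph{potential} $\varrho:\Delta\to[0,\infty)$. As in \cite{BKL}, $\Dp$ is the set where $\varrho>0$, and $\Dr$ is the set of points of $\Dp$ at which $\varrho$ is continuous. By \cite[Theorem A]{BKL}, faithfulness of representations of $C_0(X)\rtimes L$ can be tested on $C_0(X)$ if and only if $L$ is topologically free. Under the extra hypothesis $\Dp=\Dr$, which excludes branch points of positive weight, that theorem adds a further equivalent condition: $C_0(X)$ is maximal abelian. Some hypothesis is needed here \cite[Example 7.6]{BKL}.

To state the exact one, call a continuous map $\sigma:V\to\Dp$, defined on an open set $V\subseteq X$, a \emph{$\varrho$-section} if $\p\circ\sigma=\id_V$ and $\varrho\circ\sigma$ is continuous. Let $\Ds$ be the union of the ranges of all $\varrho$-sections. Then
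$$
\Dr\subseteq\Ds\subseteq\Dp .
$$
Our first result is as follows (see Theorems \ref{thm:masa} and \ref{thm:cartan}).

\begin{thmx}\label{A}
Let $L$ be any transfer operator as above.
\begin{enumerate}
\item $C_0(X)$ is maximal abelian in $C_0(X)\rtimes L$ if and only if $L$ is topologically free and $\Ds=\Dr$.
\item $C_0(X)$ is a Cartan subalgebra of $C_0(X)\rtimes L$ if and only if $L$ is topologically free and $\Dp=\Dr$.
\end{enumerate}
\end{thmx}

The equality $\Ds=\Dr$ holds whenever $\varrho$ is locally bounded away from zero, however large the set of branch points is (Corollary \ref{cor:bounded}). In this way Theorem \ref{A} contains the results on rational maps in \cite{KW}, \cite{Ito1}. In general the equality depends on the values of $\varrho$, and not only on $\p$, $\Dp$ and $\Dr$. This happens already for the tent map (Example \ref{ex:tent}).

According to \cite[Theorem C]{BKL}, the crossed product is simple and purely infinite if $L$ is minimal and contractive. Contractivity requires that $\Delta=\Dp$, and that contracting sets exist in every neighbourhood of a point with a dense regular backward orbit. We show that one set, one iterate and no regularity suffice, and that the resulting condition is also necessary (see Theorem \ref{thm:dichotomy}; invariant measures are introduced in Definition \ref{def:measure}).

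\begin{thmx}\label{B}
For a transfer operator $L$, each of the following statements implies the other two:
\begin{enumerate}
\item $C_0(X)\rtimes L$ is simple and purely infinite;
\item $L$ is minimal and has no invariant measure;
\item $L$ is minimal and $\overline V\subsetneq\p(V\cap\Dp)$ for some precompact open set $V\subseteq X$.
\end{enumerate}
If $C_0(X)\rtimes L$ is simple, then it is either stably finite or purely infinite.
\end{thmx}

No assumption is made on the dimension of $X$. The dichotomy fails for general simple nuclear $C^*$-algebras \cite{Ror}, even for those of amenable \'etale groupoids \cite{KM}. Specialising to local homeomorphisms we obtain the next theorem (see Corollaries \ref{cor:compact}, \ref{cor:graphs} and Theorem \ref{thm:comparison}).

\begin{thmx}\label{C}
\begin{enumerate}
\item A simple $C^*$-algebra of a second countable topological graph is either stably finite or purely infinite.
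\item Let $\p$ be a minimal, surjective, non-injective local homeomorphism of a compact Hausdorff space. Then its Deaconu--Renault groupoid has dynamical comparison, and its $C^*$-algebra is simple and purely infinite.
\end{enumerate}
\end{thmx}

For second countable graphs, part (1) confirms Katsura's suggestion \cite[Remark 2.6]{Ka4} that a minimal topological graph with a single contracting open set has a purely infinite $C^*$-algebra. Part (2) removes the dimension hypothesis from the pure infiniteness theorem for local homeomorphisms in \cite{CT}, and from \cite[Theorem A and Corollary C]{GHK}. Whether this is possible is asked in the introduction of \cite{GHK}. In place of small boundaries we use the signs of Birkhoff sums of a function in the kernel of $L$. They give two disjoint open sets, each of which is mapped over a prescribed compact set by the same iterate (Lemma \ref{lem:split}).

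Section \ref{sec:prelim} collects what we use from \cite{BKL}. In Section \ref{sec:core} we reduce the study of the commutant of $C_0(X)$ in the core to the first level of the core, and in Section \ref{sec:masa} we prove Theorem \ref{A}. Sections \ref{sec:cover} and \ref{sec:measures} treat the two sides of the dichotomy, and Section \ref{sec:dichotomy} combines them into Theorem \ref{B}. Topological graphs and dynamical comparison are the subject of Section \ref{sec:groupoids}.

\section{Transfer operators and their crossed products}\label{sec:prelim}

We keep $X\neq\emptyset$, $\p$, $L$ and $\varrho$ as in the introduction, and write $A:=C_0(X)$ and $B:=A\rtimes L$. For $n\in\N_0$ let $\Delta_n$ be the domain of $\p^n$, and put
$$
I_n:=C_0(\Delta_n),\qquad \varrho_n:=\prod_{i=0}^{n-1}\varrho\circ\p^i,\qquad \Delta_{\pos,n}:=\{x\in\Delta_n:\varrho_n(x)>0\}.
$$
The iterate $L^n:I_n\to A$ is the transfer operator for $\p^n$ with potential $\varrho_n$. For $S\subseteq X$ and $y\in X$ we write
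$$
\Phi^n(S):=\p^n(S\cap\Delta_{\pos,n}),\qquad \Phi^{-n}(y):=\p^{-n}(y)\cap\Delta_{\pos,n},\qquad \Phi:=\Phi^1 .
$$
Then $\Phi^m(\Phi^n(S))=\Phi^{m+n}(S)$ and
\begin{equation}\label{eq:projection}
\Phi^n\big(S\cap\p^{-n}(S')\big)=\Phi^n(S)\cap S'.
\end{equation}
A \emph{bump net} at $x$ is a net of functions $h\in C_c(X)$ with $0\le h\le1$, each equal to $1$ near $x$, whose supports shrink to $\{x\}$. We use the following facts from \cite{BKL}, numbered as in the arXiv version.

\begin{itemize}
\item[(F1)] The potential is upper semicontinuous, and $\Phi$ maps open sets to open sets. A point of $\Dp$ lies in $\Dr$ if and only if $\p$ is injective on one of its neighbourhoods. The set $\Dr$ is open and $\p|_{\Dr}$ is a local homeomorphism. (Proposition 1.3.)

\item[(F2)] Along a bump net at $x\in\Delta_n$ we have $\|L^n(h)\|\to\varrho_n(x)$. (Corollary 1.6, applied to $L^n$.)

\item[(F3)] $B$ is the closed span of the \emph{monomials} $at^kt^{*l}b$, where $a\in I_k$ and $b\in I_l$. For $a,b\in I_n$ and $c\in A$ we have $(at^n)^*(bt^n)=L^n(\bar ab)$ and $at^nc=a(c\circ\p^n)t^n$. For $l\le k'$,
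\begin{equation}\label{eq:product}
(at^kt^{*l}b)(a't^{k'}t^{*l'}b')=a\,\big(L^l(ba')\circ\p^k\big)\,t^{k+k'-l}t^{*l'}b',
\end{equation}
and the other products are obtained by taking adjoints. The gauge action $\gamma$ of $\mathbb T$ gives $at^kt^{*l}b$ degree $k-l$. (Sections 3 and 4.)

\item[(F4)] The closed span $K_n$ of $I_nt^nt^{*n}I_n$ is a $C^*$-algebra, and so is $A_n:=K_0+\dots+K_n$. The \emph{core} $A_\infty:=\overline{\bigcup_nA_n}$ is the fixed point algebra of $\gamma$. We have $K_mK_n=K_n$ for $m\le n$, and $I_nt^nC_0(\Dr)t^{*n}I_n\subseteq K_n\cap K_{n+1}$. (Propositions 4.1 and 6.1.)

\item[(F5)] Let $\pi$ be a non-degenerate representation of $A$ and let $T$ be a bounded operator with $T^*\pi(a)T=\pi(L(a))$ for $a\in I_1$. Suppose that $\pi(C_0(\Dr))$ lies in the closed span of $\pi(I_1)TT^*\pi(I_1)$. Then $\pi$ extends to a representation of $B$ with $\pi(at)=\pi(a)T$. If it is faithful on $A$, it is faithful on $A_\infty$. (Proposition 3.5 and Theorem 4.2.) An example is the \emph{orbit representation} $\pi_o$ on $\ell^2(X)$, where
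$$
\pi_o(a)e_x=a(x)e_x,\qquad T_oe_y=\sum_{x\in\Phi^{-1}(y)}\sqrt{\varrho(x)}\,e_x .
$$

\item[(F6)] For $b\in K_1$ and $y\in\Phi(X)$, the restriction $b_y$ of $\pi_o(b)$ to the invariant subspace $\ell^2(\Phi^{-1}(y))$ is compact. These representations identify the spectrum of $K_1$ with the Hausdorff space $\Phi(X)$. In particular $y\mapsto\|b_y\|$ is continuous. (Proposition 6.2.)
\end{itemize}

By (F4), $J_k:=\overline{\sum_{n\ge k}K_n}$ is an ideal in $A_\infty$, and an approximate unit of $K_k$ is an approximate unit of $J_k$. Similarly, $A$ contains an approximate unit of $B$.

For $k>l\ge0$ put $\Per_{k,l}:=\{x\in\Delta_{\pos,k}:\p^k(x)=\p^l(x)\}$. The operator $L$ is \emph{topologically free} if every $\Per_{n,0}$ has empty interior. One may equivalently consider only orbits in $\Dr$ \cite[Lemma 7.3]{BKL}. A set $U$ is \emph{positively invariant} if $\Phi(U)\subseteq U$, and \emph{invariant} if in addition $\p^{-1}(U)\cap\Dr\subseteq U$. The operator $L$ is \emph{minimal} if $\emptyset$ and $X$ are the only open invariant sets.

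\begin{thm}[{\cite[Theorems 7.5, 7.7 and 7.11]{BKL}}]\label{thm:BKL}
If $L$ is topologically free, then a representation of $B$ that is faithful on $A$ is faithful. If moreover $\Dp=\Dr$, then $A$ is a Cartan subalgebra of $B$. The algebra $B$ is simple if and only if $L$ is minimal and topologically free.
\end{thm}

We call a point \emph{aperiodic} if it lies in none of the sets $\Per_{k,l}$. A point $x\in\Dp$ is aperiodic if and only if $\p(x)$ is.

\begin{lem}\label{lem:aperiodic}
If $L$ is topologically free, then the aperiodic points are dense in $X$.
\end{lem}
\begin{proof}
If $U\subseteq\Per_{k,l}$ is open and non-empty, then so is $\Phi^l(U)\subseteq\Per_{k-l,0}$. Hence $\Per_{k,l}$ has empty interior. As $\varrho_k$ is upper semicontinuous, $\Per_{k,l}$ is a countable union of relatively closed subsets of the open set $\Delta_k$. So it is meagre, and Baire's theorem applies.
\end{proof}

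\section{The boundary representation and the commutant in the core}\label{sec:core}

The orbit representation does not display all pure states of $A_\infty$ that extend a given point of $X$. We therefore use a larger representation, modelled on the boundary path space of a graph, cf. \cite{KL}. For $x\in X$ let $\Omega_x$ consist of all $j\in\N_0$ such that $x\in\Delta_{\pos,j}$ and $\p^j(x)\notin\Dr$, together with $j=\infty$ if $x\in\bigcap_n\Delta_{\pos,n}$. The set $\Omega_x$ has a largest element, namely $\sup\{n:x\in\Delta_{\pos,n}\}$. Moreover $0\in\Omega_x$ if and only if $x\notin\Dr$. For $x\in\Dp$ we have $j+1\in\Omega_x$ if and only if $j\in\Omega_{\p(x)}$, where $\infty\pm1=\infty$.

Put $Y:=\{(x,j):x\in X,\ j\in\Omega_x\}$ and define operators on $\ell^2(Y)$ by
$$
\pi(a)e_{x,j}:=a(x)e_{x,j},\qquad Te_{y,j}:=\sum_{x\in\Phi^{-1}(y)}\sqrt{\varrho(x)}\,e_{x,j+1}.
$$
Then $T^*e_{x,0}=0$, and $T^*e_{x,j}=\sqrt{\varrho(x)}\,e_{\p(x),j-1}$ for $j\ge1$. So $T^*\pi(a)T=\pi(L(a))$. Suppose $\p$ is injective on an open set $U\subseteq\Dr$, and $a,u\in C_c(U)$ with $u=1/\varrho$ on $\supp a$. Then $\pi(a)TT^*\pi(u)=\pi(a)$, because $0\notin\Omega_x$ for $x\in U$. Hence (F5) applies.

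\begin{defn}
The resulting representation $\pi$ of $B$ on $\ell^2(Y)$ is the \emph{boundary representation}. For $(x,j)\in Y$ we denote by $\omega_{x,j}$ the vector state of $A_\infty$ given by $e_{x,j}$.
\end{defn}

The boundary representation is faithful on $A_\infty$, and
\begin{equation}\label{eq:states}
\omega_{x,j}(at^kt^{*k}b)=\begin{cases}a(x)b(x)\varrho_k(x),&k\le j,\\0,&k>j.\end{cases}
\end{equation}
Let $D:=A'\cap A_\infty$. For fixed $j$ the closed span of the vectors $e_{x,j}$ is invariant under $\pi(A_\infty)$, and $A$ separates these vectors. So $\pi(D)$ consists of diagonal operators. Thus $D$ is commutative and every $\omega_{x,j}$ is a character on $D$.

\begin{prop}\label{prop:states}
A pure state of $A_\infty$ that restricts to evaluation at $x$ on $A$ equals $\omega_{x,j}$ for some $j\in\Omega_x$. Hence every character of $D$ is the restriction of some $\omega_{x,j}$.
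\end{prop}
\begin{proof}
Let $\omega$ be such a state. Then $\omega(ab)=a(x)\omega(b)=\omega(ba)$ for $a\in A$ and $b\in A_\infty$. In the irreducible representation defined by $\omega$, the ideal $J_k$ acts either non-degenerately or as zero. So there is $j\in\N_0\cup\{\infty\}$ such that $\omega|_{K_k}$ has norm one for $k\le j$ and vanishes for $k>j$.

Fix a finite $k\le j$. As $\omega|_{K_k}\ne0$, we have $x\in\Delta_k$. Choose a real $h_0\in C_c(\Delta_k)$ with $h_0(x)=1$ and put $c:=\omega(h_0t^kt^{*k}h_0)$. Then
$$
\omega(at^kt^{*k}b)=\omega(h_0at^kt^{*k}bh_0)=c\,a(x)b(x),\qquad a,b\in I_k,
$$
so $c>0$. Along a bump net at $x$ we get $c\le\|ht^k\|^2\to\varrho_k(x)$, by (F2). Hence $x\in\Delta_{\pos,k}$, and $i:=\max\Omega_x\ge k$. By \eqref{eq:states}, $\omega=(c/\varrho_k(x))\,\omega_{x,i}$ on $K_k$. Since $\omega|_{K_k}$ has norm one, $c=\varrho_k(x)$. So $\omega$ is given by the right-hand side of \eqref{eq:states}.

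It remains to see that $j\in\Omega_x$. For $j=\infty$ this has just been shown. Suppose that $j<\infty$ and $\p^j(x)\in\Dr$. Take $g\in C_0(\Dr)$ with $g(\p^j(x))=1$, and $h_0$ as above for $k=j$. By (F4), $h_0t^jgt^{*j}h_0\in K_{j+1}$, while $\omega$ takes the value $\varrho_j(x)>0$ on this element. This is a contradiction.

Finally, a character of $D$ is non-zero on $A$ and extends to a pure state of $A_\infty$.
\end{proof}

For $n\in\N_0$ we put
$$
D_n:=\{f\in D:\omega_{x,i}(f)=\omega_{x,j}(f)\text{ for all }x\in X\text{ and all }i,j\in\Omega_x\text{ with }i,j\ge n\}.
$$

\begin{lem}\label{lem:Dn}
We have $D_0=A$. If $D\ne A$, then $D_n\ne A$ for some $n$.
\end{lem}
\begin{proof}
The inclusion $A\subseteq D$ is non-degenerate, so restriction of characters is a proper continuous surjection $p:\widehat D\to X$. In particular $p$ is closed, and $A$ consists of the elements of $D=C_0(\widehat D)$ that are constant on the fibres of $p$. By Proposition \ref{prop:states}, $p^{-1}(x)=\{\omega_{x,j}|_D:j\in\Omega_x\}$. Thus $D_0=A$.

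If $D\neq A$, then some fibre $p^{-1}(x_0)$ has at least two points. This fibre is a countable compact Hausdorff space, so it is disconnected. Hence it is covered by two disjoint open sets $O_0,O_1\subseteq\widehat D$, both of which meet it. As $p$ is closed, $p^{-1}(U)\subseteq O_0\cup O_1$ for an open neighbourhood $U$ of $x_0$. Let $a\in C_c(U)$ be equal to $1$ on an open neighbourhood $U'$ of $x_0$. Then $g:=(a\circ p)1_{O_1}$ belongs to $D$.

Choose $n$ and $b\in A_n$ with $\|g-b\|<1/2$. Let $x\in U'$ and $i,j\in\Omega_x$ with $i,j\ge n$. By \eqref{eq:states}, $\omega_{x,i}(b)=\omega_{x,j}(b)$. So $\omega_{x,i}(g)$ and $\omega_{x,j}(g)$ differ by less than $1$. They lie in $\{0,1\}$ and are therefore equal. It follows that $a'g\in D_n\setminus A$ for any $a'\in C_c(U')$ with $a'(x_0)=1$.
\end{proof}

\begin{prop}\label{prop:reduction}
$D=A$ if and only if $D\cap K_1\subseteq A$.
\end{prop}
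\begin{proof}
Assume $D\cap K_1\subseteq A$. By Lemma \ref{lem:Dn} it suffices to show that $D_n=A$ implies $D_{n+1}=A$. Let $f\in D_{n+1}$. Since $A_\infty=A+J_1$, we may assume that $f\in J_1$. For $a,b\in I_1$ the element $g:=(at)^*f(bt)\in A_\infty$ satisfies
$$
\pi(g)e_{y,j}=\Big(\sum_{x\in\Phi^{-1}(y)}\varrho(x)\overline{a(x)}b(x)\,\omega_{x,j+1}(f)\Big)e_{y,j}.
$$
As $\pi$ is faithful on $A_\infty$, this shows that $g\in D_n=A$. Hence $K_1fK_1\subseteq K_1$. Since $K_1$ contains an approximate unit of $J_1$, we get $f\in D\cap K_1\subseteq A$. The other implication is trivial.
\end{proof}

\section{Maximal abelian and Cartan subalgebras}\label{sec:masa}

Recall that $\Ds$ is the union of the ranges of all $\varrho$-sections. Local inverses of $\p|_{\Dr}$ are $\varrho$-sections, so $\Dr\subseteq\Ds$. For $a\in I_1$ and $y\in\Phi(X)$ let $\xi_a(y):=\pi_o(at)e_y$, which is the restriction of $a\sqrt\varrho$ to $\Phi^{-1}(y)$. Then $\|\xi_a(y)\|^2=L(|a|^2)(y)$, and $(att^*\bar a)_y$ is the operator $\langle\,\cdot\,,\xi_a(y)\rangle\xi_a(y)$.

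\begin{prop}\label{prop:sections}
$D\cap K_1\subseteq A$ if and only if $\Ds=\Dr$.
\end{prop}
\begin{proof}
Assume $D\cap K_1\subseteq A$. Let $\sigma:V\to\Dp$ be a $\varrho$-section and let $y_0\in V$. Take $g\in C_c(V)$ with $0\le g\le1$ and $g(y_0)=1$. Let $d$ be the function equal to $g\circ\p$ on $\sigma(V)$ and to $0$ elsewhere, viewed as a diagonal operator on $\ell^2(X)$. We claim that $d\in\pi_o(K_1)$.

Fix $0<\varepsilon<1$ and $z\in V$. By (F2) there is $h\in C_c(\Delta)^+$, equal to $1$ near $\sigma(z)$, with $L(h^2)(z)<(1+\varepsilon^2)\varrho(\sigma(z))$. By continuity of $\sigma$ and $\varrho\circ\sigma$, all $y$ near $z$ satisfy $h(\sigma(y))=1$ and $L(h^2)(y)<(1+\varepsilon^2)\varrho(\sigma(y))$. For these $y$,
$$
\big\|\varrho(\sigma(y))^{-1/2}\xi_h(y)-e_{\sigma(y)}\big\|<\varepsilon .
$$
Write $g$ as a finite sum of non-negative continuous functions $g_i$ supported in such neighbourhoods, with associated functions $h_i$. Then
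$$
b:=\sum_i h_it\,\frac{g_i}{\varrho\circ\sigma}\,t^*h_i\in K_1
$$
satisfies $\|\pi_o(b)-d\|\le3\varepsilon$. Indeed, this estimate holds on each $\ell^2(\Phi^{-1}(y))$, and both operators vanish on $\ell^2(X\setminus\Dp)$. This proves the claim.

Since $d$ commutes with $\pi_o(A)$ and $\pi_o$ is faithful on $A_\infty$, the assumption implies that $d$ is continuous. So $\{d>0\}$ is an open neighbourhood of $\sigma(y_0)$ contained in $\sigma(V)$, and $\p$ is injective on it. By (F1), $\sigma(y_0)\in\Dr$.

Conversely, suppose that a positive $f\in D\cap K_1$ is not in $A=D_0$. By \eqref{eq:states}, on $K_1$ the state $\omega_{x,0}$ vanishes, and for $j\ge1$ the state $\omega_{x,j}$ equals $\langle\pi_o(\cdot)e_x,e_x\rangle$. Hence there is $x_0\in\Dp\setminus\Dr$ at which the diagonal operator $\pi_o(f)$ has a non-zero entry. We show that $x_0\in\Ds$.

Put $y_0:=\p(x_0)$ and let $q$ be the projection onto $\mathbb Ce_{x_0}$. The operator $f_{y_0}$ is compact and diagonal. So after multiplying $f$ by a suitable element of $A^+$ we have $\|f_{y_0}-q\|<1/8$. By (F2) there is $h\in I_1^+$ with $\|(htt^*h)_{y_0}-q\|<1/8$. By (F6), for all $y$ in an open neighbourhood $V\subseteq\Phi(X)$ of $y_0$, we have $\|f_y\|>3/4$ and $f_y$ is within $1/4$ of an operator of rank at most one. So exactly one diagonal entry of $f_y$ exceeds $3/4$, and all the others are at most $1/4$. Let $\sigma(y)\in\Phi^{-1}(y)$ be the position of the large entry. Then $\sigma(y_0)=x_0$.

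Let $\chi$ be a continuous function equal to $0$ on $[0,1/4]$ and to $1$ on $[3/4,\infty)$. Then $\chi(f)\in K_1$, so $(at)^*\chi(f)(at)\in A$ for every $a\in I_1$. On $V$ this continuous function equals
$$
y\longmapsto|a(\sigma(y))|^2\varrho(\sigma(y)).
$$
Given $y_1\in V$, take $a$ equal to $1$ near $\sigma(y_1)$ and supported in a prescribed neighbourhood of that point. The displayed function is positive near $y_1$, so $\sigma$ is continuous at $y_1$. Therefore the function coincides with $\varrho\circ\sigma$ near $y_1$. Thus $\sigma$ is a $\varrho$-section.
\end{proof}

\begin{thm}\label{thm:masa}
$A$ is maximal abelian in $A_\infty$ if and only if $\Ds=\Dr$. It is maximal abelian in $B$ if and only if, in addition, $L$ is topologically free.
\end{thm}
\begin{proof}
The first assertion combines Propositions \ref{prop:reduction} and \ref{prop:sections}. If $U\subseteq\Per_{n,0}$ is open and $0\ne a\in C_c(U)$, then $at^n$ is a non-zero element of degree $n$ that commutes with $A$. So topological freeness is necessary.

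Assume now that $D=A$ and that $L$ is topologically free. The algebra $A'\cap B$ is gauge invariant, so it is the closed span of its homogeneous elements. Let $b\in A'\cap B$ have non-zero degree. For aperiodic $x$ we have $\langle\pi_o(b)e_x,e_x\rangle=0$, since this holds for all monomials of non-zero degree. As $\pi_o(b)$ is diagonal, $\pi_o(b)e_x=0$. Hence the function $b^*b\in D=A$ vanishes at all aperiodic points, and $b=0$ by Lemma \ref{lem:aperiodic}.
\end{proof}

An element $v\in B$ is a \emph{normaliser} if $vAv^*\cup v^*Av\subseteq A$. Following \cite{Re}, $A$ is a \emph{Cartan subalgebra} if it is maximal abelian, the normalisers span a dense subspace of $B$, and there is a faithful conditional expectation $B\to A$.

\begin{thm}\label{thm:cartan}
The following are equivalent:
\begin{enumerate}
\item $A$ is a Cartan subalgebra of $B$;
\item $A$ is maximal abelian and its normalisers span a dense subspace of $B$;
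\item $L$ is topologically free and $\Dp=\Dr$.
\end{enumerate}
\end{thm}
\begin{proof}
In view of Theorems \ref{thm:BKL} and \ref{thm:masa}, we only need to show that (2) implies $\Dp=\Dr$. Let $v$ be a normaliser. Put $d:=vv^*\in A$ and $v_z:=\gamma_z(v)$. As $\gamma$ fixes $A$, we have $v_zv_z^*=d$ and $v_z^*a'v_z=v^*a'v$ for $a'\in A$. So for $a\in A$ and $c:=v_wav_z^*$,
$$
a'dc=v_w(v_w^*a'v_w)av_z^*=v_wa(v_z^*a'v_z)v_z^*=ca'd,\qquad a'\in A.
$$
Thus $c$ commutes with the ideal $\overline{Ad}$. Since $d^{1/n}c\to c$ and $cd^{1/n}\to c$, it commutes with $A$, and so $c\in A$. Integrating over $z$ and $w$, we see that the first Fourier coefficient $u:=\int_{\mathbb T}\bar zv_z\,dz$ satisfies $uAu^*\subseteq A$. Hence $uu^*\in A$.

Let $x\notin\Dr$. As $u$ has degree one, $\pi(u)^*e_{x,0}=0$. Hence $(uu^*)(x)=0$, and so $\pi(u)^*e_{x,j}=0$ for \emph{all} $j\in\Omega_x$. By (2), the elements $u$ obtained in this way span a dense subspace of the elements of degree one. Therefore $\pi(at)^*e_{x,j}=0$ for all $a\in I_1$ and $j\in\Omega_x$. If $x$ were in $\Dp$, this would fail for $j=\max\Omega_x\ge1$ and $a(x)\neq0$.
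\end{proof}

\begin{cor}\label{cor:bounded}
Suppose that every point of $\Dp$ has a neighbourhood in $\Delta$ on which $\varrho$ is bounded away from zero. Then $A$ is maximal abelian in $B$ if and only if $L$ is topologically free.
\end{cor}
\begin{proof}
Let $x_0=\sigma(y_0)$ for a $\varrho$-section $\sigma$, and let $\varrho\ge\delta>0$ near $x_0$. By (F2) there are an open neighbourhood $U$ of $x_0$ and $h\in C_c(\Delta)^+$ such that $\varrho\ge\delta$ and $h=1$ on $U$, and $L(h)(y_0)<\varrho(x_0)+\delta$. For $y$ in a neighbourhood $V$ of $y_0$ we have $\sigma(y)\in U$ and $L(h)(y)<\varrho(\sigma(y))+\delta$. This forces $U\cap\p^{-1}(y)=\{\sigma(y)\}$. So $\p$ is injective on $U\cap\p^{-1}(V)$, and $x_0\in\Dr$.
\end{proof}

\begin{ex}[Rational maps and systems of branches]
Let $\p$ be a rational map of degree at least two, acting on its Julia set, its Fatou set or the Riemann sphere. Let $\varrho\ge1$ be the local degree. Then $L$ is topologically free, so $A$ is maximal abelian, and it is Cartan exactly when $X$ contains no critical point. This recovers the results of \cite{KW} and \cite{Ito1} for these maps. Corollary \ref{cor:bounded} also applies to $L(a)=\sum_{i=1}^Na\circ\sigma_i$, where $\sigma_1,\dots,\sigma_N:X\to\Delta$ are any continuous right inverses of $\p$ whose ranges cover $\Delta$. Compare \cite{Ito2}.
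\end{ex}

\begin{ex}[Weighted tent maps]\label{ex:tent}
Let $X=\Delta=[0,1]$ and $\p(x)=1-|1-2x|$. Let $w:[0,1]\to[0,1]$ be continuous with $0<w<1$ on $[0,1)$, and put
$$
L(a)(y):=w(y)\,a(y/2)+(1-w(y))\,a(1-y/2).
$$
For every such $w$ the operator $L$ is topologically free, $\Dp=X$, $\Dr=X\setminus\{1/2\}$ and $\varrho(1/2)=1$. Near $y=1$ the only continuous sections of $\p$ are $y/2$ and $1-y/2$. The first is a $\varrho$-section if and only if $w(1)=1$, and the second if and only if $w(1)=0$. So $A$ is maximal abelian in $B$ if and only if $0<w(1)<1$. It is never Cartan.
\end{ex}

\section{Self-covering sets for minimal transfer operators}\label{sec:cover}

Throughout this section $L$ is minimal. The first lemma is a standard saturation argument, cf. \cite[Lemma 3.2]{GHK}.

\begin{lem}\label{lem:saturation}
\begin{enumerate}
\item Let $P$ be a non-empty, open, positively invariant set. Put $P_0:=P$ and $P_{m+1}:=P_m\cup(\p^{-1}(P_m)\cap\Dr)$. Then the sets $P_m$ are open, $\Phi(P_{m+1})\subseteq P_m$ and $\bigcup_mP_m=X$.
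\item Let $V$ be a non-empty precompact open set with $V\subseteq\Phi(V)$. Then the increasing union $\Xm:=\bigcup_n\Phi^n(V)$ is the smallest non-empty, open, positively invariant set. We have $\Phi(\Xm)=\Xm$, and
\begin{equation}\label{eq:reach}
\Xm\subseteq\bigcup_{n\ge0}\Phi^n(U)\qquad\text{for every non-empty open }U\subseteq X .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
The inclusion in (1) follows by induction. So $\bigcup_mP_m$ is open and invariant, and it equals $X$. In (2), for any $P$ as in (1) we have $\overline V\subseteq P_m$ for some $m$. Hence $V\subseteq\Phi^m(V)\subseteq P$, and so $\Xm\subseteq P$. The right-hand side of \eqref{eq:reach} is such a set $P$.
\end{proof}

\begin{defn}
A non-empty precompact open set $V$ is \emph{self-covering} if $\overline V\subseteq\Phi(V)$. It is \emph{strictly self-covering} if this inclusion is proper. For a compact set $C$ and an open set $U$ we write $C\prec U$ if there are pairwise disjoint open sets $U_1,\dots,U_l\subseteq U$ and integers $n_i\ge1$ such that $C\subseteq\bigcup_i\Phi^{n_i}(U_i)$.
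\end{defn}

\begin{lem}\label{lem:noninjective}
If there is a strictly self-covering set $V$, then $\p$ is not injective on $\Xm\cap\Dp$.
\end{lem}
\begin{proof}
Suppose it is injective. If $x\in\Xm\cap\Dp$ and $\p(x)\in\overline V\subseteq\Phi(V)$, then $x\in V$. So the open set $\Xm\setminus\overline V$ is positively invariant. It contains $\Phi(V)\setminus\overline V\ne\emptyset$ and is a proper subset of $\Xm$. This contradicts Lemma \ref{lem:saturation}.
\end{proof}

\begin{lem}\label{lem:split}
Let $V$ be self-covering and suppose that $\p$ is not injective on $\Xm\cap\Dp$. Then there are $M\ge1$ and disjoint open sets $W_0,W_1\subseteq V$ with $\overline V\subseteq\Phi^M(W_0)\cap\Phi^M(W_1)$.
\end{lem}
\begin{proof}
Take distinct $x_1,x_2\in\Xm\cap\Dp$ with the same image. Choose $h_1,h_2\in C_c(\Xm\cap\Delta)^+$ with disjoint supports and $h_i(x_i)>0$. The function
$$
g:=h_1\cdot(L(h_2)\circ\p)-h_2\cdot(L(h_1)\circ\p)\in C_c(\Xm\cap\Delta)
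$$
satisfies $L(g)=0$ and $g(x_1)>0$. So $S:=\Phi(\{g\ne0\})$ is a non-empty open subset of $\Xm$. For $y\in\Xm$ the set $\Phi^{-1}(y)\cap\Xm$ is non-empty. If $y\notin S$, then $g$ vanishes on this set. If $y\in S$, then $g$ takes both signs on it, because $L(g)(y)=0$.

By \eqref{eq:reach} and compactness, $\overline V\subseteq\bigcup_{n<N}\Phi^n(S)$ for some $N\geq1$. Consider the disjoint open sets
$$
Z_\pm:=\Big\{x\in\Xm\cap\Delta_N:\ \pm\sum_{i=0}^{N-1}g(\p^i(x))>0\Big\}.
$$
We claim that $\overline V\subseteq\Phi^N(Z_+)$. Let $y_0\in\overline V$, and let $n<N$ be the least integer with $y_0\in\Phi^n(S)$. There are points $y_i\in\Phi^{-1}(y_{i-1})\cap\Xm$, $1\le i\le n$, with $y_n\in S$. By the choice of $n$, none of $y_0,\dots,y_{n-1}$ lies in $S$. So $g(y_i)=0$ for $1\le i\le n$. Choose $y_{n+1}\in\Phi^{-1}(y_n)\cap\Xm$ with $g(y_{n+1})>0$. For $n+1<i\le N$ choose $y_i\in\Phi^{-1}(y_{i-1})\cap\Xm$ with $g(y_i)\ge0$. Then $y_N\in Z_+\cap\Phi^{-N}(y_0)$, which proves the claim. Replacing $g$ by $-g$ gives $\overline V\subseteq\Phi^N(Z_-)$.

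The open sets $\Phi^m(V)$ increase to $\Xm$. So for large $m$ we have $\overline V\subseteq\Phi^N(Z_\pm\cap\Phi^m(V))$ for both signs. By \eqref{eq:projection} we may take $W_0:=V\cap\p^{-m}(Z_+)$, $W_1:=V\cap\p^{-m}(Z_-)$ and $M:=N+m$.
\end{proof}

\begin{thm}\label{thm:compression}
Let $V$ be self-covering and suppose that $\p$ is not injective on $\Xm\cap\Dp$. Then $X$ has no isolated points, and $C\prec U$ for every compact $C\subseteq\Xm$ and every non-empty open $U\subseteq X$.
\end{thm}
\begin{proof}
Take $M$, $W_0$, $W_1$ from Lemma \ref{lem:split}. For a word $w=w_0\dots w_{k-1}$ in $\{0,1\}$ put
$$
W_w:=\bigcap_{i<k}\p^{-iM}(W_{w_i})\subseteq V .
$$
Distinct words of length $k$ give disjoint open sets. By \eqref{eq:projection} and induction, $\overline V\subseteq\Phi^{kM}(W_w)$.

Fix $U$ and a point $y\in V$. By \eqref{eq:reach}, $V\subseteq\bigcup_{j<J}\Phi^j(U)$ for some $J$. Choose $k$ with $2^k>JM$. The set $\Phi^{-kM}(y)\cap V$ has at least $2^k$ points, so more than $M$ of them lie in a single $\Phi^j(U)$. Hence for $n:=kM+j$ the set $\Phi^{-n}(y)\cap U$ has more than $M$ points. In particular $U$ is not a singleton. Let $U^{(0)},\dots,U^{(M-1)}\subseteq U$ be disjoint open neighbourhoods of $M$ of these points. Then
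$$
U':=\bigcap_{r<M}\Phi^n(U^{(r)})
$$
is open and contains $y$. By \eqref{eq:reach} again, $V\subseteq\bigcup_{j<NM}\Phi^j(U')$ for some $N\geq1$.

Let $W:=W_{10\dots0}$, where the word has length $N$. For $0<i<N$ we have $W\cap\p^{-iM}(W)\subseteq\p^{-iM}(W_0\cap W_1)=\emptyset$. So the sets $\p^{-iM}(W)$, $0\le i<N$, are pairwise disjoint. For $j=iM+r$, with $0\le i<N$ and $0\le r<M$, put
$$
U_j:=U^{(r)}\cap\p^{-(n+j)}(W).
$$
These are pairwise disjoint open subsets of $U$: the first factor separates different values of $r$, and for fixed $r$ the second separates different values of $i$. By \eqref{eq:projection},
$$
\bigcup_{j<NM}\Phi^{n+j}(U_j)\supseteq\bigcup_{j<NM}\Phi^j(U')\cap W=W .
$$
Finally, for large $m$ we have $C\subseteq\Phi^m(V)\subseteq\Phi^{m+NM}(W)\subseteq\bigcup_j\Phi^{m+NM+n+j}(U_j)$.
\end{proof}

\section{Invariant measures and traces}\label{sec:measures}

For $h:X\to[0,\infty]$ define the unweighted sum
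$$
\Lambda h(y):=\sum_{x\in\Phi^{-1}(y)}h(x)\in[0,\infty].
$$
Since $\Phi$ preserves open sets, $\Lambda h$ is lower semicontinuous whenever $h$ is. For $h\in C_c(\Dr)$ of any sign the same formula gives $\Lambda h=L(h/\varrho)\in C_c(X)$. We write $\nu(h)$ for $\int h\,d\nu$.

\begin{defn}\label{def:measure}
Let $P$ be open and positively invariant. An \emph{invariant measure on $P$} is a non-zero Radon measure $\nu$ on $P$ such that $\nu(\Lambda a)\le\nu(a)$ for all $a\in C_c(P)^+$, with equality when $\supp a\subseteq\Dr$. For $P=X$ we call it an \emph{invariant measure of $L$}.
\end{defn}

For topological graphs, the correspondence between such measures and traces is due to Schafhauser \cite{Sch} and Christensen \cite{Chr}. We need one direction of it in our setting.

\begin{prop}\label{prop:trace}
Let $\nu$ be an invariant measure of $L$, and let $W$ be a precompact open set with $\nu(W)>0$. Then the hereditary subalgebra $B_W:=\overline{C_0(W)BC_0(W)}$ has a tracial state.
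\end{prop}
\begin{proof}
The formula $\theta(a):=\nu(a)-\nu(\Lambda a)$, $a\in C_c(X)^+$, defines a Radon measure with $\theta(\Dr)=0$. Radon measures preserve directed suprema of non-negative lower semicontinuous functions. So $\nu(h)=\theta(h)+\nu(\Lambda h)$ for every such function $h$, and by iteration
\begin{equation}\label{eq:telescope}
\nu(h)=\sum_{j<n}\theta(\Lambda^jh)+\nu(\Lambda^nh).
\end{equation}
The monomials $at^kt^{*l}b$ with $a\in C_c(W\cap\Delta_k)^+$ and $b\in C_c(W\cap\Delta_l)^+$ span a dense $*$-subalgebra of $B_W$. For a linear combination $c$ of those with $k=l\le n$ put
$$
\tau_n(c):=\sum_{j<n}\int_{X\setminus\Dr}\sum_{x\in\Phi^{-j}(y)}\omega_{x,j}(c)\,d\theta(y)+\int_X\sum_{x\in\Phi^{-n}(y)}\langle\pi_o(c)e_x,e_x\rangle\,d\nu(y).
$$
If $c=at^kt^{*k}b$, then the inner sum at level $j\le n$ is $0$ for $j<k$ and $\Lambda^{j-k}(L^k(ab))(y)$ for $j\ge k$. So by \eqref{eq:telescope} the integrals exist and $\tau_n(c)=\nu(L^k(ab))$, independently of $n$. For general $c$, each term of the inner sums has modulus at most $\|c\|1_W(x)$, and it is non-negative if $c\ge0$. Hence $\tau_n$ is positive, and $|\tau_n(c)|\le\nu(W)\|c\|$ by \eqref{eq:telescope}. Composing with the average over the gauge action, we obtain a non-zero bounded positive functional $\tau$ on $B_W$ such that
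$$
\tau(at^kt^{*l}b)=\delta_{k,l}\,\nu(L^k(ab)).
$$

Let $c=at^kt^{*l}b$ and $c'=a't^{k'}t^{*l'}b'$. Both $\tau(cc')$ and $\tau(c'c)$ vanish unless $k'-l=l'-k$. In that case call this number $r$. Exchanging $c$ and $c'$ if necessary, we may assume $r\ge0$. By \eqref{eq:product} both values equal $\nu\big(L^r(L^k(ab')L^l(ba'))\big)$. So $\tau$ is a trace.
\end{proof}

For the rest of this section $L$ is minimal.

\begin{lem}\label{lem:extension}
An invariant measure on an open, positively invariant set $P$ extends to an invariant measure of $L$.
\end{lem}
\begin{proof}
Let $\nu$ be the measure and put $R:=\p^{-1}(P)\cap\Dr$. The functional $a\mapsto\nu(\Lambda a)$ on $C_c(R)$ is a Radon measure on $R$, and it agrees with $\nu$ on $R\cap P$. So the two measures glue to a measure on $P_1=P\cup R$. It is invariant, because $\Phi(P_1)\subseteq P$ and every element of $C_c(P_1)^+$ is a sum of elements of $C_c(P)^+$ and $C_c(R)^+$. Now iterate, and use Lemma \ref{lem:saturation}(1).
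\end{proof}

The next lemma is a Hahn--Banach argument in the spirit of Tarski's alternative.

\begin{lem}\label{lem:HB}
Let $P$ be a non-empty, open, positively invariant set that carries no invariant measure. Then there is a non-empty open set $U$, with compact closure contained in $P$, such that $U\subseteq\Phi(U)$.
\end{lem}
\begin{proof}
Let $\mathcal F:=C_c(P)^++C_c(P\cap\Dr,\R)$. For $F\in\mathcal F$ the function $\Lambda F:P\to(-\infty,\infty]$ is well defined and additive in $F$. The set
$$
\mathcal C:=\{h\in C_c(P,\R):h+F\le\Lambda F\text{ for some }F\in\mathcal F\}
$$
is a convex cone containing $-C_c(P)^+$. It also contains
\begin{itemize}
\item[(a)] $h-a$, whenever $a,h\in C_c(P)^+$ and $h\le\Lambda a$;
\item[(b)] $a-\Lambda a$, whenever $a\in C_c(P\cap\Dr)^+$.
\end{itemize}
So a non-zero linear functional on $C_c(P,\R)$ that is non-positive on $\mathcal C$ is an invariant measure on $P$.

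Fix a non-zero $g\in C_c(P)^+$. We first show that $g\in\mathcal C$. Let $\mathcal I$ be the set of $h\in C_c(P)^+$ with $h-cg\in\mathcal C$ for some $c>0$, and let $Q:=\bigcup_{h\in\mathcal I}\{h>0\}$. The set $\mathcal I$ is a hereditary cone containing $g$. So $Q\neq\emptyset$ and $C_c(Q)^+\subseteq\mathcal I$. By (a) and lower semicontinuity of $\Lambda a$, the set $Q$ is positively invariant. By (b), $P\cap\p^{-1}(Q)\cap\Dr\subseteq Q$. As $P$ is positively invariant, induction gives $Q_m\cap P=Q$ for the sets $Q_m$ of Lemma \ref{lem:saturation}(1). Thus $Q=P$, and
$$
p(h):=\inf\{c\in\R:h-cg\in\mathcal C\}<\infty\qquad\text{for all }h\in C_c(P,\R).
$$
Suppose that $g\notin\mathcal C$. If $h-cg$ and $-h-c'g$ lie in $\mathcal C$, then $c+c'\ge0$. So $p$ is a real-valued sublinear functional. It is non-positive on $\mathcal C$, and $p(-g)\le-1$. A linear functional dominated by $p$ is then an invariant measure on $P$, contrary to the assumption.

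Hence $g+F\le\Lambda F$ for some $F\in\mathcal F$. If $F(y)>0$, then $\Lambda F(y)>0$. So $U:=\{F>0\}$ satisfies $U\subseteq\Phi(U)$, and we are done unless $F\le0$.

In that case $u:=-F\geq0$ vanishes outside $\Dr$ and $g+\Lambda u\le u$. Thus $u\ge g$, and
\begin{equation}\label{eq:growth}
u(\p(x))\ge u(x)+g(\p(x)),\qquad x\in P\cap\Dp .
\end{equation}
It follows that a point $x$ with $g(x)>0$ has a forward orbit that is defined for all times and stays in $\{u>0\}\subseteq P\cap\Dr$. Now repeat the argument with a function $g'\in C_c(P)^+$ equal to $1$ on $\supp u$. This gives $F'\in\mathcal F$ with $g'+F'\le\Lambda F'$. If $F'\le0$, then \eqref{eq:growth} for $g'$ and $-F'$ yields $-F'(\p^n(x))\ge n$ for all $n$, which is impossible. So $U:=\{F'>0\}$ is as required.
\end{proof}

\begin{prop}\label{prop:existence}
If $L$ has no invariant measure, then there is a strictly self-covering set.
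\end{prop}
\begin{proof}
By Lemma \ref{lem:HB} for $P=X$ and Lemma \ref{lem:saturation}, the set $\Xm$ exists. By Lemma \ref{lem:extension} we may apply Lemma \ref{lem:HB} again with $P=\Xm$. We obtain a non-empty precompact open set $U\subseteq\Phi(U)$ with $\overline U\subseteq\Xm=\bigcup_n\Phi^n(U)$. So $\overline U\subseteq\Phi^M(U)$ for some $M\ge1$.

If $W$ is open, any compact subset of $\Phi(W)$ lies in $\Phi(W')$ for a precompact open $W'$ with $\overline{W'}\subseteq W$. Starting from $U_M:=U$, we can therefore choose precompact open sets $U_{M-1},\dots,U_0$ with $\overline{U_j}\subseteq\Phi^j(U)$ and $\overline{U_{j+1}}\subseteq\Phi(U_j)$. Since $U_0\subseteq U_M$, the set $V:=U_1\cup\dots\cup U_M$ is self-covering.

If $V$ is not strictly self-covering, then $Z:=\overline V=\Phi(V)$ is compact, open and self-covering. If $Z$ is not strictly self-covering either, then $\Phi(Z)=Z$. Assume this.

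Suppose $\p$ is injective on $Z\cap\Dp$. Its inverse $\sigma:Z\to Z$ is continuous by (F1), and $\Lambda a=a\circ\sigma$ for $a\in C(Z)$. A $\sigma$-invariant Radon probability measure is then an invariant measure on $Z$, which Lemma \ref{lem:extension} excludes. So there are distinct $x_1,x_2\in Z\cap\Dp$ with the same image. Take disjoint open neighbourhoods $N_1,N_2\subseteq Z$ of them, and a compact neighbourhood $C\subseteq N_1\cap\p^{-1}(\Phi(N_2))$ of $x_1$. Then $\Phi(Z\setminus C)=Z$, while $x_1\notin\overline{Z\setminus C}$. Hence $Z\setminus C$ is strictly self-covering.
\end{proof}

\section{Pure infiniteness and the dichotomy}\label{sec:dichotomy}

We write $\precsim$ for Cuntz subequivalence. The following lemma plays the role of \cite[Lemma 8.4]{BKL}, but does not assume $\Delta=\Dp$.

\begin{lem}\label{lem:support}
If $L$ is topologically free, then for every non-zero $b\in B^+$ there is a non-zero $a\in A^+$ with $a\precsim b$.
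\end{lem}
\begin{proof}
The vectors $e_x$, with $x$ aperiodic, span a reducing subspace for $\pi_o$. By Lemma \ref{lem:aperiodic} and Theorem \ref{thm:BKL}, $B$ acts faithfully on it. So after rescaling $b$ we have $\langle\pi_o(b)e_x,e_x\rangle=1$ for some aperiodic $x$. Let $b_0$ be a finite sum of monomials, all with exponents at most $n$, such that $\|b-b_0\|<1/8$. Let $j\le n$ be the largest integer with $x\in\Delta_{\pos,j}$. For a bump net at $x$ put
$$
v_h:=\varrho_j(x)^{-1/2}h^2t^j .
$$
By (F2), $\|v_h\|\to1$. The vector $\pi_o(v_h)e_{\p^j(x)}$ has coordinate $1$ at $x$, so it converges to $e_x$. Hence $\liminf\|v_h^*bv_h\|\ge1$.

Consider a monomial $c=a_1t^kt^{*l}a_2$ of $b_0$. If $k>j$, then either $x\notin\Delta_k$ and $a_1(x)=0$, or $\varrho_k(x)=0$. In both cases $\|ha_1t^k\|\to0$, so $hch\to0$. The same holds if $l>j$. If $k,l\le j$ and $k\ne l$, then $\p^k(x)\ne\p^l(x)$. Take $g\in A$ equal to $1$ near $\p^k(x)$ and to $0$ near $\p^l(x)$. Then eventually $hch=ha_1t^kgt^{*l}a_2h=0$. In all these cases $v_h^*cv_h\to0$. In the remaining case $k=l\le j$, and $v_h^*cv_h\in A$ by (F3).

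So for a suitable $v=v_h$ there is a self-adjoint $a_0\in A$ with $\|v^*bv-a_0\|<1/4$, and $\|v^*bv\|>1/2$. Then $a:=(a_0-1/4)_+$ is non-zero and $a^3=a(a_0-1/4)a\le av^*bva$. Hence $a\precsim b$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
The following are equivalent:
\begin{enumerate}
\item $B$ is simple and purely infinite;
\item $L$ is minimal and has no invariant measure;
\item $L$ is minimal and has a strictly self-covering set;
\item $L$ is minimal, $X$ has no isolated points, and there is a non-empty precompact open set $V$ with $\overline V\prec U$ for all non-empty open $U\subseteq X$.
\end{enumerate}
If $B$ is simple and these conditions fail, then $B$ has a faithful, densely defined, lower semicontinuous trace, and so it is stably finite.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Minimality follows from Theorem \ref{thm:BKL}. A non-zero hereditary subalgebra of $B$ is simple and contains an infinite projection, so it has no tracial state. Now apply Proposition \ref{prop:trace}.

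(2)$\Rightarrow$(3) is Proposition \ref{prop:existence}, and (3)$\Rightarrow$(4) follows from Lemma \ref{lem:noninjective} and Theorem \ref{thm:compression}.

(4)$\Rightarrow$(1). Suppose that $x$ is an interior point of $\Per_{n,0}$. For every open neighbourhood $U\subseteq\Per_{n,0}$ of $x$ we have $V\subseteq\bigcup_{i<n}\p^i(U)$. So $V$ lies in the finite orbit of $x$, although $X$ has no isolated points. Hence $L$ is topologically free, and $B$ is simple by Theorem \ref{thm:BKL}.

Fix a non-zero $a_0\in C_c(V)^+$, and let $a\in A^+$ be non-zero. Let $U_i$ and $n_i$ witness $\overline V\prec\{a>0\}$. By compactness there are $h_i\in C_c(U_i\cap\Delta_{n_i})^+$ with $\sum_iL^{n_i}(h_i^2a)>0$ on $\overline V$. As in \cite[Lemma 2.4]{Ka4} and \cite[Lemma 8.2]{BKL}, put $v:=\sum_ih_it^{n_i}$. Since the $U_i$ are disjoint, $v^*av=\sum_iL^{n_i}(h_i^2a)$. Thus $a_0\precsim a$ for every non-zero $a\in A^+$.

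As $X$ has no isolated points, $a$ dominates a sum of $k$ orthogonal non-zero elements of $A^+$, for any $k$. So $a_0\otimes1_k\precsim a$ for all $k$. By simplicity, for $c\in B^+$ and $\varepsilon>0$ there is $k$ with $(c-\varepsilon)_+\precsim a_0\otimes1_k$. Hence $c\precsim a$. By Lemma \ref{lem:support}, $c\precsim b$ for all non-zero $b,c\in B^+$. Since $B\not\cong\mathbb C$, it is purely infinite, see \cite{KR}.

Finally, let $B$ be simple and suppose that (2) fails. Then $L$ has an invariant measure, and by Proposition \ref{prop:trace} a full hereditary subalgebra of $B$ has a tracial state. By Morita equivalence \cite{CZ} it induces a non-zero, densely defined, lower semicontinuous trace on $B$. This trace is faithful by simplicity, so the stabilisation of $B$ has no infinite projection.
\end{proof}

If $X$ is second countable, then $B$ is separable, nuclear and satisfies the UCT \cite[Theorem 3.8]{BKL}. In that case Theorem \ref{thm:dichotomy} says exactly when $B$ is a UCT Kirchberg algebra.

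\begin{cor}\label{cor:compact}
Let $X$ be compact and let $L$ be minimal. If $\p:\Dp\to X$ is surjective and not injective, then $B$ is simple and purely infinite.
\end{cor}
\begin{proof}
Theorem \ref{thm:compression}, with $V=\Xm=X$, gives condition (4) of Theorem \ref{thm:dichotomy}.
\end{proof}

\begin{rem}
When $\Delta=\Dr$, we also obtain the converse of \cite[Theorem C]{BKL}: if $B$ is simple and purely infinite, then $L$ is contractive in the sense of \cite[Definition 8.1]{BKL}. Indeed, any $x_0\in\Xm\cap\Delta$ has a dense backward orbit, by \eqref{eq:reach}. If $W$ is an open neighbourhood of $x_0$ with compact closure in $\Xm$, choose a non-empty open $U\subseteq W$ that is not dense in $W$. Theorem \ref{thm:compression} gives $\overline W\prec U$, so $W$ is contracting.
\end{rem}

\section{Topological graphs and dynamical comparison}\label{sec:groupoids}

In this section $\p$ is a local homeomorphism. Its Deaconu--Renault groupoid is
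$$
\G=\{(x,k-l,y):x\in\Delta_k,\ y\in\Delta_l,\ \p^k(x)=\p^l(y)\},
$$
with range $r(x,n,y)=x$ and source $s(x,n,y)=y$. If $\Delta$ is $\sigma$-compact, then $\p$ has a transfer operator $L$ with $\Dr=\Delta$, and $C^*(\G)\cong A\rtimes L$ for any such $L$ \cite[Theorem 5.4]{BKL}.

\begin{cor}\label{cor:graphs}
Let $E$ be a second countable topological graph. If $\mathcal O(E)$ is simple, then it is either stably finite or purely infinite. If $E$ is minimal and has a contracting open set in the sense of \cite[Definition 2.3]{Ka4}, then $\mathcal O(E)$ is simple and purely infinite.
\end{cor}
\begin{proof}
By \cite{KL}, see also \cite{Ka5}, $\mathcal O(E)\cong C^*(\G)$ for the shift on the boundary path space of $E$. This shift is a partial local homeomorphism of a second countable locally compact Hausdorff space. So Theorem \ref{thm:dichotomy} applies. Under the second hypothesis $\mathcal O(E)$ is simple and has an infinite projection \cite[Lemma 2.5]{Ka4}.
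\end{proof}

The relation $C\prec U$ is formally weaker than subequivalence in $\G$, because $\p^{n_i}$ need not be injective on $U_i$. Cutting $U_i$ into sets of injectivity creates overlaps. We will show that their multiplicity can be bounded independently of $n_i$. For this we need a refinement lemma of the kind used for type semigroups in \cite{KMP}.

\begin{lem}\label{lem:refine}
Let $C_1,\dots,C_p\subseteq X$ be compact and let $O_1,\dots,O_q\subseteq X$ be open, with $\sum_i1_{C_i}\le\sum_j1_{O_j}$. Then there are open sets $N_{ij}\subseteq O_j$ such that $C_i\subseteq\bigcup_jN_{ij}$ for each $i$, and $N_{1j},\dots,N_{pj}$ are pairwise disjoint for each $j$.
\end{lem}
\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. The function $u:=\sum_i1_{C_i}-\sum_{j<q}1_{O_j}$ is upper semicontinuous and $u\le1_{O_q}$. So $Z:=\{u=1\}$ is a compact subset of $O_q\cap\bigcup_iC_i$. If a finite sum of upper semicontinuous functions is constant, then each summand is continuous. Hence every $C_i\cap Z$ is clopen in $Z$, and $Z$ is a disjoint union of compact sets $Z_i\subseteq C_i$. Choose disjoint open sets $N_{iq}$ with $Z_i\subseteq N_{iq}\subseteq O_q$. The inductive hypothesis applies to the sets $C_i\setminus N_{iq}$ and $O_1,\dots,O_{q-1}$.
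\end{proof}

\begin{thm}\label{thm:comparison}
Let $\p:X\to X$ be a surjective, non-injective local homeomorphism of a compact Hausdorff space, and suppose that $\G$ is minimal. Then for every non-empty open $U\subseteq X$ there are finitely many open bisections whose sources cover $X$ and whose ranges are pairwise disjoint subsets of $U$. In particular, $\G$ has dynamical comparison in the sense of \cite{GHK}.
\end{thm}
\begin{proof}
Let $L=\Lambda$ be the transfer operator with $\varrho\equiv1$. It is minimal because $\G$ is. For compact $C$ and open $U$ write $C\prec_mU$ if there are finitely many open bisections $S_i$ with $C\subseteq\bigcup_is(S_i)$ and $\sum_i1_{r(S_i)}\le m1_U$. We must show that $X\prec_1U$ for all non-empty open $U$.

\emph{Step 1: composition.} Suppose that $C\prec_mU'$, and that for every compact $C'\subseteq U'$ there are finitely many open bisections $S'_j$ with
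\begin{equation}\label{eq:multi}
m1_{C'}\le\sum_j1_{s(S_j')},\qquad\sum_j1_{r(S'_j)}\le m'1_U .
\end{equation}
Then $C\prec_{m'}U$. Indeed, let the bisections $S_i$ witness $C\prec_mU'$. Choose compact subsets of the $S_i$ whose sources still cover $C$, and let $C_i$ be their ranges. Take $S'_j$ as in \eqref{eq:multi} for $C':=\bigcup_iC_i$. Apply Lemma \ref{lem:refine} with $O_j:=s(S'_j)$. The bisections $S'_jN_{ij}S_i$ witness $C\prec_{m'}U$.

\emph{Step 2: a uniform bound.} Cover $X$ by open sets $Z_1,\dots,Z_d$ on which $\p$ is injective, and put $m:=3(d+1)$. We claim that $C\prec_m\p(U)$ implies $C\prec_mU$, for every open $U$.

Let $C'\subseteq\p(U)$ be compact. Choose $h\in C_c(U)^+$ with $L(h)\ge1$ on $C'$, and put $\lambda:=h/(\max\{L(h),1\}\circ\p)$. Then $L(\lambda)\le1$, with equality on $C'$. In particular $\lambda\le1$, and $\p$ is injective on $Z_0':=\{\lambda>1/2\}$. This set and the sets $Z_k':=Z_k\cap\{\lambda<2/3\}$, $1\le k\le d$, cover $X$. So $\lambda=\sum_{k=0}^d\lambda_k$ with continuous $\lambda_k\ge0$ supported in $Z'_k$. Consider the open sets
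$$
V_{k,i}:=\{m\lambda_k>i\}\subseteq U,\qquad 0\le k\le d,\quad 0\le i<m .
$$
The map $\p$ is injective on each of them, and $f:=\sum_{k,i}1_{V_{k,i}}=\sum_k\lceil m\lambda_k\rceil$. Where $\lambda\ge2/3$ only $k=0$ contributes, so $f\le m$. Elsewhere $f\le2m/3+d+1=m$. On the other hand,
$$
\sum_{k,i}1_{\p(V_{k,i})}=\Lambda f\ge mL(\lambda)\ge m1_{C'} .
$$
So the bisections $\{(x,1,\p(x)):x\in V_{k,i}\}$ satisfy \eqref{eq:multi} with $m'=m$, and Step 1 proves the claim. By induction, $C\prec_mU$ whenever $C\subseteq\p^n(U)$.

\emph{Step 3: conclusion.} Let $U'$ be non-empty and open. By Theorem \ref{thm:compression}, $X$ is a finite union of compact sets $C_i\subseteq\p^{n_i}(U_i)$, where the $U_i\subseteq U'$ are open and pairwise disjoint. By Step 2, $C_i\prec_mU_i$. Hence $X\prec_mU'$.

We pass from $m$ to $1$ by a standard device, cf. \cite{Nar}. Orbits are dense and $X$ has no isolated points, so every orbit meets a given non-empty open set $U$ in infinitely many points. Hence there are $m$ open bisections with a common non-empty source $U'$ and pairwise disjoint ranges in $U$. They satisfy \eqref{eq:multi} with $m'=1$. As $X\prec_mU'$, Step 1 gives $X\prec_1U$.
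\end{proof}

Minimal homeomorphisms of compact metrisable spaces have dynamical comparison by \cite{Nar}. So \cite[Theorem A]{GHK} holds for all compact metrisable spaces.

\end{document}
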